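\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\newcommand{\irr}[1]{{\rm Irr}(#1)}
\newcommand{\cd}[1]{{\rm cd}(#1)}
\newcommand{\syl}[2]{{\rm Syl}_{#1}(#2)}
\newcommand{\cent}[2]{{\bf C}_{#1}(#2)}
\newcommand{\norm}[2]{{\bf N}_{#1}(#2)}
\newcommand{\fit}[1]{{\bf F}(#1)}
\newcommand{\oh}[2]{{\rm O}_{#1}(#2)}
\newcommand{\core}[2]{{\rm core}_{#1}(#2)}
\newcommand{\nor}{\unlhd}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.} }

\begin{document}

\title{Solvable groups satisfying the two-prime hypothesis: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamblin and Lewis proved that a solvable group satisfying the two-prime hypothesis has at most $462,\!515$ irreducible character degrees. We give a short proof, based on Sylow normalizers, of the smaller bound $366,\!150$. The same proof gives a bound under the $n$-prime hypothesis for every $n$.

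Keywords: character degrees, solvable groups, Sylow normalizers.

MSC[2020]: 20C15
\end{abstract}

\section{Introduction}

Let $G$ be a finite group, and let $\cd G$ be the set of degrees of its irreducible characters. We call these numbers the degrees of $G$. When $G$ is solvable, limiting the common factors of its degrees tends to limit how many degrees there are. The classical example is that $|\cd G| \le 3$ if any two degrees are coprime.

Let $\omega(a)$ count the prime factors of $a$ with multiplicity, and put $\omega(a,b) = \omega(\gcd(a,b))$. The group $G$ satisfies the \emph{$n$-prime hypothesis} if $\omega(a,b) \le n$ for all distinct $a, b \in \cd G$. This property passes to factor groups. Lewis introduced the case $n=1$ in \cite{onep} and obtained $|\cd G| \le 9$ for solvable groups in \cite{numone}.

For $n = 2$ and $G$ solvable, Hamblin \cite{partone} showed that $|\cd G| \le 88$ if $G$ has a nonabelian nilpotent factor group. Hamblin and Lewis \cite{parttwo} showed that $|\cd G| \le 462,\!515$ if it has none. Their argument divides into many cases according to the Frobenius sections near the top of $G$, and it draws heavily on \cite{partone}. Later work, such as \cite{LLT}, has dealt with nonsolvable groups.

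Our main result contains Theorems A and C of \cite{parttwo}.

\begin{thmA}
If $G$ is solvable and satisfies the two-prime hypothesis, then $|\cd G| \le 366,\!150$.
\end{thmA}

The question of a bound for every $n$ was left open in \cite{parttwo}, and we know of no later answer. Our proof is no longer for general $n$ than for $n=2$, so we obtain Theorem A as a special case of the following.

\begin{thmB}
Let $n \ge 2$. If $G$ is solvable and satisfies the $n$-prime hypothesis, then
\[
|\cd G| \le \binom{(2n+1)^3 + 2n + 2}{n+1} + 2n + 1.
\]
\end{thmB}

The idea is to count primes rather than degrees. A degree $d$ can have arbitrarily many prime divisors, but we show that few of them divide any other degree. If $p$ divides $d$, then every degree prime to $p$ differs from $d$, and so has at most $n$ primes in common with $d$. Once the Fitting height is bounded (Section 3), a few degrees prime to $p$ detect all the nonnormal Sylow subgroups of a Sylow $p$-normalizer (Section 4). A count of pairs of primes then finishes the proof (Section 5). No result of \cite{partone} or \cite{parttwo} is used.

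Several of the ingredients have a history. Section 4 is a quantitative relative of a theorem of Navarro and Wolf \cite{NW}, which uses Sylow normalizers to decide when all degrees prime to $p$ are prime to a second prime. Building characters of $p'$-degree through the Glauberman correspondence comes from work on the McKay conjecture for solvable groups \cite{symp, wolf}. Using one character for each factor of the Fitting series is a familiar device in the study of Huppert's $\rho$-$\sigma$ problem (see \cite{MaWo}). In Section 3 the point is the small size of the bound rather than its existence; compare the bounds on derived length in \cite{moreto}. Our final count of integers is essentially that of Lemmas 2.7 and 2.8 of \cite{partone}.

The bound in Theorem A is surely far from sharp. The largest number of degrees in the examples mentioned in \cite{parttwo} is $27$.

\section{Some Preliminary Results}

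All groups are finite. We write $\fit G$ for the Fitting subgroup of $G$ and $h(G)$ for the Fitting height. A \emph{$p'$-degree} is a degree not divisible by $p$.

We use Hall's theorems and basic Clifford theory freely. The latter includes the Clifford correspondence, Gallagher's theorem, the extendibility of invariant characters of normal Hall subgroups, and the fact that $\chi(1)/\theta(1)$ divides $|G:K|$ when $K \nor G$ and $\chi \in \irr G$ lies over $\theta \in \irr K$ (see (6.11), (6.17), (8.16) and (11.29) of \cite{text}). We quote three further results.

\medskip
\noindent{\bf Glauberman correspondence} (Theorem 13.1 of \cite{text}). Let $P$ be a $p$-subgroup and $K$ a normal $p'$-subgroup of $G$. If $\varphi \in \irr K$ is $P$-invariant, then its restriction to $\cent KP$ has a unique irreducible constituent $\varphi^*$ of multiplicity prime to $p$. The map $\varphi \mapsto \varphi^*$ is a bijection from the $P$-invariant members of $\irr K$ onto $\irr{\cent KP}$. By uniqueness, $\varphi$ and $\varphi^*$ have the same stabilizer in $\norm GP$.

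\medskip
\noindent{\bf Hall--Higman Lemma 1.2.3} (Theorem 3.21 of \cite{fgt}). If $G$ is solvable and $\oh{\pi'}G = 1$, then $\oh \pi G$ contains its centralizer. Hence, in any solvable group $G$, a $\pi'$-subgroup that centralizes a Hall $\pi$-subgroup lies in $\oh{\pi'}G$.

\medskip
\noindent{\bf Hawkes's bound} \cite{hawkes}. A solvable irreducible subgroup $H$ of ${\rm GL}(k,q)$ has $h(H) \le 3 + 2\log_3(k/2)$. In particular, $h(H) \le 2k-1$.

\medskip
For Theorem A, the last result is needed only when $k \le 2$. The case $k=1$ is trivial. The case $k=2$ also follows from Dickson's list (II.8.27 of \cite{huppert}), by which a solvable subgroup of ${\rm PGL}(2,q)$ is metabelian or isomorphic to $S_4$.

Our first lemma transfers this bound to permutation groups.

\begin{lemma}\label{perm}
If $G$ is solvable and $T \le G$, then $h(G/\core GT) \le 2\,\omega(|G:T|)$.
\end{lemma}

\begin{proof}
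We use induction on $|G:T|$ and may assume $T<G$. If $T$ is maximal, then $G/\core GT = V \rtimes H$, where $|V| = |G:T| = q^k$ for a prime $q$ and $H$ is an irreducible subgroup of ${\rm GL}(k,q)$. This group has Fitting height at most $2k$.

Otherwise, let $T < S < G$. Since $\core GT$ is the intersection of the $G$-conjugates of $\core ST$, the group $\core GS/\core GT$ embeds in a direct product of copies of $S/\core ST$. Now add the inductive bounds for $S \le G$ and $T \le S$.
\end{proof}

The next lemma finds one orbit that accounts for several primes.

\begin{lemma}\label{orbit}
Let $N$ act by automorphisms on an abelian group $U$, and let $\sigma$ be a set of primes. Suppose that for each $r \in \sigma$, some $M_r \nor N$ induces an $r$-group of automorphisms of $U$ and acts nontrivially on the $r$-complement $U_{r'}$ of $U$. Then some $N$-orbit in $U$ has size divisible by every prime in $\sigma$.
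\end{lemma}

\begin{proof}
By Fitting's theorem, $[U_{r'},M_r]$ is a nontrivial $N$-invariant subgroup in which $M_r$ fixes only the identity. Let $W_r$ be a minimal nontrivial $N$-invariant subgroup of it. The product $W$ of all the $W_r$ is the direct product of some of them. Choose $u \in W$ with a nontrivial component in each direct factor.

If $M_r$ fixes $u$, then its fixed points in each factor form a nontrivial $N$-invariant subgroup. It then centralizes $W$, which contains $W_r$, a contradiction. Thus the $M_r$-orbit of $u$ has size divisible by $r$. As $M_r \nor N$, so does the $N$-orbit.
\end{proof}

We also need the easy solvable case of a theorem from \cite{BGH}.

\begin{lemma}\label{nilp}
A solvable group $B$ whose Sylow normalizers are all nilpotent is itself nilpotent.
\end{lemma}

\begin{proof}
Let $Y$ be the smallest normal subgroup with $B/Y$ nilpotent, and suppose $Y > 1$. Take a chief factor $Y/Z$ of $B$, say a $p$-group, and let $P \in \syl pB$. Then $PZ = PY \nor B$, so $B = Z\norm BP$ by the Frattini argument. Hence $B/Z$ is nilpotent, contrary to the choice of $Y$.
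\end{proof}

\section{The Fitting Height}

Given a nontrivial solvable group, consider a factor group of least order with the same Fitting height. It has a unique minimal normal subgroup $V$ and trivial Frattini subgroup. It is therefore primitive: it has the form $V \rtimes H$, where $H$ acts faithfully and irreducibly on $V$. Its Fitting subgroup is $V$, so passing to $H$ lowers the Fitting height by exactly one.

\begin{theorem}\label{height}
Let $n \ge 2$. If $G$ is solvable and satisfies the $n$-prime hypothesis, then $h(G) \le 2n+2$.
\end{theorem}

\begin{proof}
Put $t = 2n+1$. If the result fails, we may pass to a factor group and assume $h(G) = t+2$. The remark above gives primitive groups $G_j = V_j \rtimes H_j$ of Fitting height $j$, for $1 \le j \le t+2$, such that $G_{t+2}$ is a factor group of $G$ and each $G_{j-1}$ is a factor group of $H_j$. Let $q_j$ be the prime dividing $|V_j|$.

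\step1 \emph{For $j \in \{t+1, t+2\}$, the group $H_j$ has a core-free abelian subgroup $T_j$ whose index $d_j$ is a degree of $G$ prime to $q_j$.}

A Sylow $q_j$-subgroup of $H_j$ fixes some nonprincipal $\lambda \in \irr{V_j}$. Let $T_j$ be the stabilizer of $\lambda$ in $H_j$, so that $d_j = |H_j:T_j|$ is prime to $q_j$. As $H_j$ is faithful and irreducible on $\irr{V_j}$, the subgroup $T_j$ is core-free. Since $h(H_j) > 2n$, Lemma \ref{perm} gives $\omega(d_j) > n$.

Now $\lambda$ extends to its inertia group $V_j \rtimes T_j$, so $d_j\beta(1) \in \cd G$ for every $\beta \in \irr{T_j}$. By the $n$-prime hypothesis, all these degrees equal $d_j$. Hence $T_j$ is abelian.

\step2 \emph{$d_{t+1} \ne d_{t+2}$.}

The groups $H_{t+2}$ and $G_{t+1}$ have the same Fitting height, so the image of $\fit{H_{t+2}}$ in $G_{t+1}$ is nontrivial, and must be $V_{t+1}$. Thus $H_{t+2}$ has a nontrivial normal $q_{t+1}$-subgroup. This is not contained in the core-free subgroup $T_{t+2}$, so $q_{t+1}$ divides $d_{t+2}$. It does not divide $d_{t+1}$.

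\step3 \emph{The index of an abelian subgroup $A$ of $G_j$ is divisible by $q_1 \cdots q_j/q_i$ for some $i \le j$.}

This is trivial for $j=1$, so let $j>1$. If $V_j \le A$, then $A = V_j$, and its index $|H_j|$ is divisible by $q_1 \cdots q_{j-1}$. Otherwise, $q_j$ divides $|V_jA:A|$, and $|G_j:V_jA|$ is a multiple of the index of the image of $A$ in $G_{j-1}$. The claim follows by induction.

\medskip
The images of $T_{t+1}$ and $T_{t+2}$ in $G_t$ are abelian, and their indices divide $d_{t+1}$ and $d_{t+2}$, respectively. By Step 3,
\[
\omega(d_{t+1},d_{t+2}) \ge t-2 = 2n-1 > n.
\]
In view of Step 2, this violates the $n$-prime hypothesis.
\end{proof}

\section{Degrees Prime to $p$}

Both theorems of this section use the following notation.

\medskip
{\bf Hypothesis (``Normalizer'').} The group $G$ is solvable, $p$ is a prime, $P \in \syl pG$, and $N = \norm GP$. We allow $P = 1$.
\medskip

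The first theorem puts no restriction on the degrees of $G$.

\begin{theorem}\label{cover}
Assume the Normalizer Hypothesis, and let $h \ge 1$ satisfy $h(G) \le h$. There is a set $E$ of at most $h-1$ $p'$-degrees of $G$ such that every prime $r$ for which $N$ has no normal Sylow $r$-subgroup divides a member of $E$.
\end{theorem}

\begin{proof}
We use induction on $h$. If $h=1$, then $N$ is nilpotent and we take $E = \emptyset$. Let $h > 1$, and write $F = \fit G$ and $D = N \cap F$. The normalizer of $PF/F$ in $G/F$ is $NF/F \cong N/D$. Let $\sigma$ be the set of primes $r$ such that $N/D$ has a normal Sylow $r$-subgroup but $N$ does not. By induction applied to $G/F$, it is enough to find a single $p'$-degree divisible by every prime in $\sigma$.

\step1 \emph{Some linear character $\mu$ of $D$, trivial on $D \cap P'$, has an $N$-orbit of size divisible by every prime in $\sigma$.}

Since $P$ and $D$ are nilpotent normal subgroups of $N$, both $P'$ and $D'$ lie in $\Phi(N)$. Put $D_0 = D \cap \Phi(N)$. Then $D/D_0$ is abelian and $D \cap P' \le D_0$. Let $U = \irr{D/D_0}$.

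For $r \in \sigma$ and $R \in \syl rN$, the subgroup $RD$ is normal in $N$ and induces an $r$-group on $U$. Suppose it acts trivially on $U_{r'}$. Then $R$ centralizes the $r$-complement of $D/D_0$, so $RD_0/D_0$ is a normal Sylow subgroup of $RD/D_0$, and hence $RD_0 \nor N$. The Frattini argument gives $N = \norm NR D_0 = \norm NR$, contrary to $r \in \sigma$. Lemma \ref{orbit}, with $M_r = RD$, now provides $\mu \in U$.

\step2 \emph{Some $\theta \in \irr F$ of degree prime to $p$ extends to $FP$ and has the same stabilizer in $N$ as $\mu$.}

Write $F = Q \times K$, where $Q = \oh pG \le P$ and $K$ is a normal $p'$-subgroup of $G$. Then $D = Q \times \cent KP$, and accordingly $\mu = \alpha \times \beta$. Let $\varphi \in \irr K$ be the $P$-invariant character with $\varphi^* = \beta$, and put $\theta = \alpha \times \varphi$. Its degree is prime to $p$, and its stabilizer in $N$ is that of $\mu$.

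As $\alpha$ is linear and trivial on $Q \cap P'$, it extends to $P \cong FP/K$. Also, $\varphi$ is an invariant character of the normal Hall subgroup $F/Q \cong K$ of $FP/Q$, so it extends to $FP/Q$. The product of the two extensions extends $\theta$.

\step3 \emph{Some $p'$-degree is divisible by every prime in $\sigma$.}

Inducing an extension of $\theta$ from $FP$ to $G$ gives a character of degree prime to $p$. It has an irreducible constituent $\chi$ of degree prime to $p$, and $\chi$ lies over $\theta$. The inertia group $T = I_G(\theta)$ contains $P$, and $|G:T|$ divides $\chi(1)$.

Suppose some $r \in \sigma$ does not divide $|G:T|$. Then there is a Hall $\{p,r\}$-subgroup $B$ of $G$ with $P \le B \le T$. For $R \in \syl rN$, the $\{p,r\}$-group $PR$ has a conjugate $(PR)^g$ inside $B$. By Sylow's theorem in $B$, we may arrange that $P^g = P$. Then $g \in N$, and $R^g \le T \cap N$ is a Sylow $r$-subgroup of $N$ that fixes $\mu$. This contradicts Step 1, so every prime in $\sigma$ divides $\chi(1)$.
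\end{proof}

The second theorem works in the other direction: certain primes almost never divide a $p'$-degree.

\begin{theorem}\label{few}
Assume the Normalizer Hypothesis, and suppose $G$ satisfies the $n$-prime hypothesis. Let $\tau$ be the set of primes $r \ne p$ such that some Sylow $r$-subgroup of $G$ is a normal subgroup of $N$. Then at most $n+1$ primes in $\tau$ divide $p'$-degrees of $G$.
\end{theorem}

\begin{proof}
The product $S$ of these Sylow subgroups is a nilpotent Hall $\tau$-subgroup of $G$. It is normal in $N$, so it centralizes $P$. By the Hall--Higman lemma, $P \le L = \oh{\tau'}G$ and $S \le \oh{p'}G$. The Frattini argument gives $G = LN$, so $LS \nor G$. Put $K = L \cap \oh{p'}G$. Then $KS = LS \cap \oh{p'}G$ is normal in $G$ and has $\tau'$-index. Thus every irreducible character of $KS$ has the same $\tau$-part of its degree as the irreducible characters of $G$ above it.

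Suppose $n+2$ Sylow subgroups of $S$ are nonabelian. Then $KS/K \cong S$ has one degree divisible by exactly $n+1$ distinct primes, and another divisible by these primes and one more. Degrees of $G$ above these two are distinct and have $n+1$ primes in common, which is impossible. Hence at most $n+1$ primes divide degrees of $S$.

Now let $\chi \in \irr G$ have degree prime to $p$. The number of distinct irreducible constituents of $\chi_K$ divides $\chi(1)$, so $P$ fixes one of them, say $\varphi$. The groups $\cent KP = K \cap N$ and $S$ are normal in $N$ and have coprime orders, so they commute. Thus $S$ fixes $\varphi^*$, and hence fixes $\varphi$. It follows that $\varphi$ extends to $KS$. By Gallagher's theorem, $\chi$ lies over an irreducible character of $KS$ of degree $\varphi(1)\gamma(1)$ for some $\gamma \in \irr S$. The $\tau$-part of $\chi(1)$ is therefore $\gamma(1)$, and the result follows.
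\end{proof}

\section{Shared Primes}

{\bf Definition:} A prime is \emph{shared} in $G$ if it divides at least two members of $\cd G$.

\begin{theorem}\label{shared}
Let $G$ be solvable with $h(G) \le h$, and suppose $G$ satisfies the $n$-prime hypothesis, where $h, n \ge 1$. Then each $d \in \cd G$ is divisible by at most $2nh+1$ shared primes.
\end{theorem}

\begin{proof}
Let $\sigma$ be the set of shared primes dividing $d$, and put $s = |\sigma|$. For each $p \in \sigma$, let $N_p$ be a Sylow $p$-normalizer of $G$, and choose a degree $a_p \ne d$ divisible by $p$. We attach to $p$ three subsets of $\sigma \setminus \{p\}$.
\begin{enumerate}
\item $X_p$ consists of the primes $r$ for which $N_p$ has no normal Sylow $r$-subgroup. The degrees provided by Theorem \ref{cover} are prime to $p$, so they differ from $d$, and each is divisible by at most $n$ primes in $\sigma$. Hence $|X_p| \le n(h-1)$.
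\item $Y_p$ consists of the primes $r$ that divide a $p'$-degree and for which some Sylow $r$-subgroup of $G$ is a normal subgroup of $N_p$. By Theorem \ref{few}, $|Y_p| \le n+1$.
\item $Z_p$ consists of the primes that divide $a_p$. Since $\omega(a_p,d) \le n$ and $p$ divides both numbers, $|Z_p| \le n-1$.
\end{enumerate}
We claim that for distinct $p, r \in \sigma$,
\[
r \in X_p \quad\mbox{or}\quad p \in X_r \quad\mbox{or}\quad r \in Y_p \quad\mbox{or}\quad p \in Z_r.
\]

Suppose the first two alternatives fail. Let $B = PR$ be a Hall $\{p,r\}$-subgroup of $G$, with $P \in \syl pG$ and $R \in \syl rG$. The group $\norm BP$ lies in a conjugate of $N_p$, so it has a normal Sylow $r$-subgroup and is nilpotent. Likewise $\norm BR$ is nilpotent, and so $B$ is nilpotent by Lemma \ref{nilp}. Thus $R$ lies in $\norm GP$, and it is the normal Sylow $r$-subgroup of that group. If $p \notin Z_r$, then $a_r$ is a $p'$-degree divisible by $r$, and so $r \in Y_p$. This proves the claim.

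Counting the ordered pairs $(p,r)$, we obtain
\[
s(s-1) \le s\,\big(2n(h-1) + (n+1) + (n-1)\big) = 2nhs,
\]
and hence $s \le 2nh+1$.
\end{proof}

It remains only to count the degrees.

\begin{proof}[Proof of Theorem B]
By Theorem \ref{height}, we may take $h = 2n+2$ in Theorems \ref{cover} and \ref{shared}. Apply Theorems \ref{cover} and \ref{few} with a prime $p$ not dividing $|G|$, so that $N = G$ and every degree is a $p'$-degree. We obtain a set $E$ of at most $2n+1$ degrees and a set $Y$ of at most $n+1$ primes, such that every prime dividing a degree either divides a member of $E$ or lies in $Y$.

Let $\pi$ consist of $Y$ together with the shared primes that divide members of $E$. Since $2nh+1 = (2n+1)^2$, Theorem \ref{shared} gives
\[
|\pi| \le (2n+1)^3 + n + 1.
\]
If a prime divides both a degree outside $E$ and a member of $E$, then it is shared. Hence every $a \in \cd G \setminus E$ is a $\pi$-number.

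Map such a degree $a$ to itself if $\omega(a) \le n$, and otherwise to a divisor $b$ of $a$ with $\omega(b) = n+1$. By the $n$-prime hypothesis, this map is injective. Its values are $\pi$-numbers with at most $n+1$ prime factors, and there are $\binom{|\pi|+n+1}{n+1}$ such numbers. Therefore
\[
|\cd G| \le \binom{|\pi|+n+1}{n+1} + |E| \le \binom{(2n+1)^3+2n+2}{n+1} + 2n+1. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
Taking $n=2$ in Theorem B gives
\[
|\cd G| \le \binom{131}{3} + 5 = 366,\!150. \qedhere
\]
\end{proof}

\end{document}
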